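\documentclass[11pt,letterpaper]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=420pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\QLi}{\mathrm{QLi}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CoLie}{\mathrm{CoLie}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\ad}{ad}

\title[Cluster polylogarithms in type $A$]{Cluster Polylogarithms in Type $A$:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

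\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matveiakin and Rudenko which computes the dimension of the space of cluster integrable symbols in type $A$ and shows that quadrangular polylogarithms span it. Beyond the definitions, we use only two textbook facts about free Lie algebras. The proof also produces an explicit basis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Polylogarithms and noncrossing chords}
The classical polylogarithm
\[
\Li_n(q)=\sum_{k>0}\frac{q^k}{k^n}
\]
is an iterated integral of logarithmic forms, and its symbol $-(1-q)\otimes q\otimes\dots\otimes q$ lists these forms. Let $q$ be a cross-ratio, written in Pl\"ucker coordinates:
\[
q=-\frac{\Delta_{01}\Delta_{23}}{\Delta_{03}\Delta_{12}},\qquad
1-q=\frac{\Delta_{02}\Delta_{13}}{\Delta_{03}\Delta_{12}}.
\]
Expand the symbol into words in the letters $\Delta_{ij}$, and draw each letter as a chord of a convex quadrangle. The two diagonals occur only in the first slot, so no word contains two crossing chords.

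Matveiakin and Rudenko \cite{MR22} turned this property into a definition, building on the cluster adjacency of scattering amplitudes \cite{DFG18}. In type $A$ their space $\CL_n(\mathfrak{M}_{0,m+2})$ of \emph{cluster integrable symbols} consists of the integrable symbols of weight $n$, taken modulo products, in which every word is made of pairwise noncrossing chords of a convex $(m+2)$-gon. The precise definitions are recalled in \S\ref{SectionDefinitions}.

\subsection{The classification in type $A$}
Rudenko \cite{Rud20} attached to an even number of points on the line a \emph{quadrangular polylogarithm} $\QLi_n$ of weight $n$. The main theorem of \cite{MR22} says that these functions account for all cluster integrable symbols.

\begin{theorem}[{\cite[Theorem 1.1]{MR22}}]\label{TheoremMain}
For $n\geq 2$ we have
\[
\dim \CL_n(\mathfrak{M}_{0,m+2})=\binom{m+1}{3}+\binom{m+1}{4}+\dots+\binom{m+1}{n+1},
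\]
and $\CL_n(\mathfrak{M}_{0,m+2})$ is the linear span of the symbols of the functions
\[
\QLi_n(x_{p_0},\dots,x_{p_{2r+1}}),\qquad 0\leq p_0<\dots<p_{2r+1}\leq m+1.
\]
\end{theorem}

Our purpose is to give a simpler proof. It shows what the binomial coefficients count. Take a subset of $\{0,\dots,m\}$ with at least $3$ and at most $n+1$ elements, and add the vertex $m+1$ if its size is odd. The quadrangular polylogarithms of the resulting sets give a basis.

There are three steps. A single differential equation shows that the symbols of quadrangular polylogarithms lie in $\CL_n$ (\S\ref{SectionDifferential}). The proposed basis pairs triangularly with explicit commutators, so it is linearly independent (\S\ref{SectionIndependence}). Finally, cluster integrable symbols are functionals on a Lie algebra in which crossing chords annihilate each other, and we bound its dimension by sorting the entries of a commutator (\S\ref{SectionLieAlgebra}).

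\subsection{Relation to earlier work}
Theorem \ref{TheoremMain} has recently been applied to cosmological wavefunctions \cite{FLR26}, but the only earlier proof that we know is the original one. That proof starts from the coproduct formula and the projective invariance established in \cite[Theorem 5.5, Proposition 5.7]{Rud20}. It then determines the kernel of the symbol map on ordered correlators, proves a cyclic symmetry and a functional equation for quadrangular polylogarithms, and organizes them into a cocyclic vector space. The dimensions are found by two applications of the Dold--Kan correspondence and a classification of translation-invariant tensors by means of Lyndon words. We need none of these results. The functional equation is of course important in itself; we do not treat it here, nor its application in \cite{MR22} to the depth conjecture.

Several ingredients are borrowed. The product $G(P)$ of \S\ref{SectionDifferential} is the generating series of the symmetrized quadrangular polylogarithms of \cite[\S 3.2]{MR22}. Our Lemma \ref{LemmaDifferential} plays the role of Rudenko's coproduct formula, and the cross-ratios in it are the dihedral coordinates of \cite{Bro09}; a related recursion appears in \cite[\S 3.3]{FLR26}. As in \cite{MR22}, we read off adjacency from the cobracket, and we count by studying the chords at one vertex and then forgetting that vertex. The latter method goes back to Arnold \cite{Arn69} and Kohno \cite{Koh85}. The duality between integrable symbols and the spherical braid Lie algebra is standard; see \cite{AHNRS26} for an account. Our Lie algebra is a quotient of the spherical braid Lie algebra, and for four points it is the usual polylogarithmic quotient. The main new step is the sorting argument of \S\ref{SectionSorting}.

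\section{Symbols and correlators}\label{SectionDefinitions}

All vector spaces are over $\Q$. We put $N=m+1$ and label the vertices of a convex polygon by $0,\dots,N$ in cyclic order. A \emph{chord} is a side or a diagonal. The crossing pairs of chords are the pairs $ac$, $bd$ with $a<b<c<d$.

\subsection{Cluster integrable symbols}
We recall the definition from \cite[\S 2.3]{MR22}, in additive notation. Let $A$ be the vector space with a basis element $\omega_{ij}=\omega_{ji}$ for each Pl\"ucker coordinate $\Delta_{ij}$, and put $\omega_{ii}=0$. Let $t_{ij}=t_{ji}$, $i\neq j$, be the dual basis of $A^*$. The torus-invariant monomials in Pl\"ucker coordinates span the subspace $A_0\subseteq A$ on which all the functionals
\[
z_i=\sum_{j\neq i}t_{ij}
\]
vanish. For $a<b<c<d$, the exchange relation $\Delta_{ac}\Delta_{bd}=\Delta_{ab}\Delta_{cd}+\Delta_{ad}\Delta_{bc}$ gives the bivector
\[
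\theta_{abcd}=(\omega_{ab}+\omega_{cd}-\omega_{ac}-\omega_{bd})\wedge(\omega_{ad}+\omega_{bc}-\omega_{ac}-\omega_{bd}).
\]
Let $R\subseteq\Lambda^2A_0$ be the span of these bivectors. Observe that, after expansion, $\theta_{abcd}$ involves only pairs of chords with a common endpoint.

A tensor $v\in A^{\otimes n}$ is \emph{cluster adjacent} if it is a combination of words in the $\omega_{ij}$ none of which contains two crossing chords. It is \emph{integrable} if
\begin{equation}\label{FormulaIntegrable}
\pi_s(v)\in A^{\otimes(s-1)}\otimes R\otimes A^{\otimes(n-s-1)}\qquad\text{for } 1\leq s\leq n-1,
\end{equation}
where $\pi_s$ takes the wedge product of the slots $s$ and $s+1$. Let $\CoLie_n(A)$ be the quotient of $A^{\otimes n}$ by the shuffle products of nonempty words. Then $\CL_n=\CL_n(\mathfrak{M}_{0,m+2})$ is the image in $\CoLie_n(A)$ of the space of cluster adjacent integrable tensors. In particular, $\CL_2=R$.

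\subsection{Correlators and quadrangular polylogarithms}
Let $W_n$ be the space spanned by the cyclic words of length $n+1$ in letters $e_0,\dots,e_N$. The word $e_{i_0}\cdots e_{i_n}$ stands for Goncharov's correlator $\Cor(x_{i_0},\dots,x_{i_n})$, see \cite{Gon19} and \cite[\S 2.1]{MR22}. In weight one $\Cor(x_a,x_b)=\log(x_a-x_b)$, taken to be zero if $a=b$, and the cobracket is
\[
\Delta\Cor(x_0,\dots,x_n)=\sum_{\mathrm{cyc}}\sum_{i=1}^{n-1}\Cor(x_0,x_1,\dots,x_i)\wedge\Cor(x_0,x_{i+1},\dots,x_n).
\]
Its component of weight $(n-1,1)$ comes from the terms $i=1$ and $i=n-1$. On words it is the following map $\delta\colon W_n\to W_{n-1}\otimes A$, $n\geq2$. A word in $W_n$ has $n+1$ \emph{gaps} between cyclically consecutive letters, and $\delta$ is the sum over all gaps of the \emph{contraction}
\begin{equation}\label{FormulaContraction}
\cdots e_ae_b\cdots\ \longmapsto\ \bigl(\cdots(e_b-e_a)\cdots\bigr)\otimes\omega_{ab}.
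\end{equation}
Iterating, we define $\sigma\colon W_n\to A^{\otimes n}$ by
\[
\sigma(e_ae_b)=\omega_{ab},\qquad \sigma=(\sigma\otimes\id)\circ\delta\quad\text{for } n\geq 2.
\]
The \emph{symbol} of the combination of correlators encoded by $w\in W_n$ is its iterated cobracket, that is, $\sigma(w)$ modulo shuffles, with $\omega_{ij}$ read as $x_i-x_j$. Other normalizations differ by a nonzero factor depending only on $n$. We can write $\Delta_{ij}=\lambda_i\lambda_j(x_i-x_j)$, and the scalars $\lambda_i$ cancel in elements of $A_0$. So if $\sigma(w)\in A_0^{\otimes n}$, the two readings of $\omega_{ij}$ agree and the symbol is the class of $\sigma(w)$ in $\CoLie_n(A)$.

For a set of vertices $P=\{p_0<\dots<p_{2r+1}\}$, let $Q_n(P)\in W_n$ be the part of length $n+1$ of the product, taken from left to right,
\begin{equation}\label{FormulaQ}
\prod_{s=0}^{r}\Bigl(1-(1-e_{p_{2s}})(1-e_{p_{2s+1}})^{-1}\Bigr).
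\end{equation}
Thus $Q_n(P)$ is a signed sum of the nondecreasing words that contain each $e_{p_{2s}}$ at most once and at least one letter from each pair $e_{p_{2s}},e_{p_{2s+1}}$. A word containing $k$ of the letters $e_{p_{2s}}$ has sign $(-1)^{r+1+k}$. The corresponding sum of correlators is, by definition, $\QLi_n(x_{p_0},\dots,x_{p_{2r+1}})$; see \cite[\S 3.2]{MR22}.

\subsection{Lie polynomials}
Let $\Lie_n\subseteq (A^*)^{\otimes n}$ be the space of Lie polynomials of degree $n$ in the $t_{ij}$. We pair $A^{\otimes n}$ with $(A^*)^{\otimes n}$ slot by slot. A \emph{Lie monomial} is an iterated commutator with any bracketing, and
\[
[a_1,\dots,a_n]=[\dots[[a_1,a_2],a_3],\dots,a_n].
\]
The two facts that we quote are classical \cite[Chapters 1 and 3]{Reu93}.
\begin{itemize}
\item \emph{Ree's theorem.} The annihilator of the shuffle products is $\Lie_n$. Hence $\CoLie_n(A)$ is the dual space of $\Lie_n$.
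\item \emph{The Dynkin--Specht--Wever lemma.} The linear map sending each word $a_1\cdots a_n$ to $[a_1,\dots,a_n]$ acts on $\Lie_n$ as multiplication by $n$.
\end{itemize}

\section{Symbols of quadrangular polylogarithms}

\subsection{The symbol of one correlator}
Let $T\subseteq\Lambda^2A$ be spanned by Arnold's bivectors
\[
\tau_{abc}=\omega_{ab}\wedge\omega_{bc}+\omega_{bc}\wedge\omega_{ca}+\omega_{ca}\wedge\omega_{ab}
=(\omega_{ab}-\omega_{ac})\wedge(\omega_{bc}-\omega_{ac}).
\]
They are alternating in $a,b,c$. The following properties of correlators are well known.

\begin{lemma}\label{LemmaCorrelator}
Let $w\in W_n$ be a word.
\begin{enumerate}
\item All chords in $\sigma(w)$ have both endpoints among the indices of $w$. If $w$ is nondecreasing, then $\sigma(w)$ is cluster adjacent.
\item If $n\geq2$, then $\sigma(w)$ is antisymmetric in its first two slots and satisfies \eqref{FormulaIntegrable} with $T$ in place of $R$.
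\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both claims follow by induction from \eqref{FormulaContraction}. Indeed, a nondecreasing word stays nondecreasing when a letter is deleted. If $a\neq b$ are cyclically consecutive indices in such a word, then $ab$ is a side of the convex hull of its indices, so it crosses no chord between them.

(2) For $n=2$ the tensor
\[
\sigma(e_ae_be_c)=(\omega_{bc}-\omega_{ca})\otimes\omega_{ab}+(\omega_{ca}-\omega_{ab})\otimes\omega_{bc}+(\omega_{ab}-\omega_{bc})\otimes\omega_{ca}
\]
is antisymmetric, and $\pi_1$ sends it to $-2\tau_{abc}$. For $n\geq3$, induction leaves only the case $s=n-1$. The last two slots arise from contracting two gaps of $w$, in either order. If the gaps have no letter in common, the two orders cancel in the wedge product. If they are the two gaps inside $e_ae_be_c$, the two orders together replace these three letters by
\begin{multline*}
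(e_c-e_b)\otimes\omega_{bc}\wedge\omega_{ab}-(e_c-e_a)\otimes\omega_{ac}\wedge\omega_{ab}\\
+(e_c-e_a)\otimes\omega_{ac}\wedge\omega_{bc}-(e_b-e_a)\otimes\omega_{ab}\wedge\omega_{bc},
\end{multline*}
which equals $(e_a-e_c)\otimes\tau_{abc}$.
\end{proof}

\subsection{A differential equation}\label{SectionDifferential}
A \emph{signed polygon} is a set $P$ of vertices, of even size, with signs $\varepsilon_p=\pm1$ that alternate around $P$. Put
\[
g_p=(1-e_p)^{\varepsilon_p},\qquad G(P)=\prod_{p\in P}g_p.
\]
The product is taken in cyclic order and viewed as a series of cyclic words. Let $G_n(P)$ be its component in $W_n$.

Write $p^-$ and $p^+$ for the predecessor and the successor of $p$ in $P$. Write $[a,b]$ for the arc $\{a,a^+,\dots,b\}$ of $P$; a round bracket means that the endpoint is omitted. An arc of even size is again a signed polygon.

\begin{lemma}\label{LemmaDifferential}
For $n\geq2$ we have
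\begin{equation}\label{FormulaDifferential}
\begin{split}
\delta G_n(P)={}&-G_{n-1}(P)\otimes\sum_{p\in P}\varepsilon_p\,\omega_{pp^+}\\
&+\sum_{[a,b]}\varepsilon_a\,G_{n-1}([a,b])\otimes(\omega_{ab}+\omega_{a^-b^+}-\omega_{a^-b}-\omega_{ab^+}),
\end{split}
\end{equation}
where $[a,b]$ runs over the nonempty proper arcs of $P$ of even size.
\end{lemma}

\begin{proof}
Gaps between equal letters contribute nothing, so fix an ordered pair $i\neq j$ in $P$. The terms of $G(P)$ in which $e_i$ is immediately followed by $e_j$ add up to
\[
(g_i-1)(g_j-1)\prod_{p\in(j,i)}g_p,
\]
and each of them has exactly one such gap. Write $g_p-1=e_ph_p$, so that $h_p=-1$ if $\varepsilon_p=1$ and $h_p=g_p$ if $\varepsilon_p=-1$. Contracting the gap replaces $(g_i-1)(g_j-1)$ by
\[
h_i(g_j-1)-(g_i-1)h_j=
\begin{cases}
\varepsilon_i(g_i-g_j)&\text{if }\varepsilon_i=\varepsilon_j,\\
\varepsilon_i(1-g_ig_j)&\text{if }\varepsilon_i\neq\varepsilon_j.
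\end{cases}
\]
So the contribution of this pair is
\begin{align*}
&\varepsilon_i\Bigl(G\bigl((j,i]\bigr)-G\bigl([j,i)\bigr)\Bigr)\otimes\omega_{ij}&&\text{if }\varepsilon_i=\varepsilon_j,\\
&\varepsilon_i\Bigl(G\bigl((j,i)\bigr)-G\bigl([j,i]\bigr)\Bigr)\otimes\omega_{ij}&&\text{if }\varepsilon_i\neq\varepsilon_j.
\end{align*}
All arcs here have even size, and we collect the terms by arcs. The empty arc has $G=1$, with no component in $W_{n-1}$. The whole of $P$ appears as $[i^+,i]$ for each $i$, which gives the first line of \eqref{FormulaDifferential}. Any other arc appears four times, as $[a,b]$, $(a^-,b^+)$, $(a^-,b]$ and $[a,b^+)$. Since $\varepsilon_{b^+}=-\varepsilon_b=\varepsilon_a$, these appearances give the second line.
\end{proof}

\begin{proposition}\label{PropositionCluster}
For $n\geq2$ and any set $P$ of even size, the tensor $v=\sigma(Q_n(P))$ lies in $A_0^{\otimes n}$ and is cluster adjacent and integrable. Hence the symbols of all quadrangular polylogarithms in Theorem \ref{TheoremMain} lie in $\CL_n$.
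\end{proposition}

\begin{proof}
Adjacency follows from Lemma \ref{LemmaCorrelator}(1).

The second tensor factors in \eqref{FormulaDifferential} lie in $A_0$, because each vertex involved occurs in them once with each sign. By induction, $\sigma(G_n(P'))\in A\otimes A_0^{\otimes(n-1)}$ for every signed polygon $P'$. This tensor is antisymmetric in its first two slots, so it lies in $A_0^{\otimes n}$. Expanding \eqref{FormulaQ} expresses $Q_n(P)$ as a combination of elements $G_n(P')$, where $P'$ is a union of pairs $\{p_{2s},p_{2s+1}\}$. Therefore $v\in A_0^{\otimes n}$.

To prove integrability we send $x_N$ to infinity. Define $\rho\colon A\to A$ by
\[
\rho(\omega_{ab})=\omega_{ab}-\omega_{aN}-\omega_{bN}\qquad(a\neq b).
\]
Then $\rho(\omega)=\omega-\sum_az_a(\omega)\,\omega_{aN}$ for all $\omega\in A$, so $\rho$ fixes $A_0$ pointwise and $\rho^{\otimes n}(v)=v$. For $a<b<c$, the map $\Lambda^2\rho$ sends $\tau_{abc}$ to $\theta_{abcN}$ if $c<N$ and to zero if $c=N$. So it sends $T$ into $R$, and \eqref{FormulaIntegrable} follows from Lemma \ref{LemmaCorrelator}(2).
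\end{proof}

\subsection{Linear independence}\label{SectionIndependence}

\begin{lemma}\label{LemmaPairing}
Fix a vertex $o$, and let $X\in\Lie_n$ involve only the letters $t_{oa}$. If $i_1,\dots,i_n\neq o$, then $\langle\sigma(e_oe_{i_1}\cdots e_{i_n}),X\rangle$ is $n$ times the coefficient of the word $t_{oi_1}\cdots t_{oi_n}$ in $X$.
\end{lemma}

\begin{proof}
First pair $\sigma(e_oe_{i_1}\cdots e_{i_n})$ with a word $t_{oa_1}\cdots t_{oa_n}$. For $n\geq2$, a term of $\delta$ can contribute only if its chord ends at $o$ and, by Lemma \ref{LemmaCorrelator}(1), its word still contains $e_o$. These terms are
\[
e_oe_{i_1}\cdots e_{i_{n-1}}\otimes\omega_{oi_n}-e_oe_{i_2}\cdots e_{i_n}\otimes\omega_{oi_1}.
\]
The coefficients of $[Z,t]=Zt-tZ$ obey the same recursion, and the initial values at $n=1$ agree. So the pairing equals the coefficient of $t_{oi_1}\cdots t_{oi_n}$ in $[t_{oa_1},\dots,t_{oa_n}]$. Now apply the Dynkin--Specht--Wever lemma.
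\end{proof}

Let $\mathcal{B}_n$ be the family of subsets $S\subseteq\{0,\dots,N-1\}$ with $3\leq|S|\leq n+1$. Put $\widehat S=S$ if $|S|$ is even and $\widehat S=S\cup\{N\}$ if $|S|$ is odd.

\begin{proposition}\label{PropositionIndependence}
The classes of the tensors $\sigma(Q_n(\widehat S))$, $S\in\mathcal{B}_n$, are linearly independent in $\CoLie_n(A)$.
\end{proposition}

\begin{proof}
For $S=\{o<s_1<\dots<s_j\}\in\mathcal{B}_n$ we have $2\leq j\leq n$, and we put
\[
X_S=(\ad t_{os_1})^{n-j+1}(\ad t_{os_2})\cdots(\ad t_{os_{j-1}})\,t_{os_j}\in\Lie_n.
\]
In each word of $X_S$, every element of $S$ is an endpoint of some chord. As $N\notin S$, Lemma \ref{LemmaCorrelator}(1) gives
\[
\langle\sigma(Q_n(\widehat{S'})),X_S\rangle=0\qquad\text{unless } S\subseteq S'.
\]

Now take $S'=S$. The words of $Q_n(\widehat S)$ without $e_o$ contribute zero. Each of the others is a single $e_o$ followed by a nondecreasing word in the remaining letters, so Lemma \ref{LemmaPairing} applies to it. The only nondecreasing word in $X_S$ is $t_{os_1}^{n-j+1}t_{os_2}\cdots t_{os_j}$. It has coefficient $1$, since $t_{os_j}$ stays last only if every commutator multiplies on the left. The matching word $e_oe_{s_1}^{n-j+1}e_{s_2}\cdots e_{s_j}$ has coefficient $\pm1$ in $Q_n(\widehat S)$: it meets every pair in \eqref{FormulaQ}, and only $e_{s_1}=e_{p_1}$ can be repeated. Hence
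\[
\langle\sigma(Q_n(\widehat S)),X_S\rangle=\pm n.
\]
The matrix of pairings is thus triangular with respect to inclusion, with nonzero diagonal. Since the $X_S$ annihilate shuffle products, the statement follows.
\end{proof}

\section{The Lie algebra of noncrossing chords}\label{SectionLieAlgebra}

\subsection{Cluster integrable symbols as functionals}
Let $\fg=\fg(N)$ be the graded Lie algebra generated in degree one by the $t_{ij}$, with the following relations:
\begin{enumerate}
\item[(i)] $z_i=0$ for every vertex $i$;
\item[(ii)] $[t_{ij},t_{kl}]=0$ for distinct $i,j,k,l$;
\item[(iii)] every Lie monomial in the $t_{ij}$ that contains two crossing chords is zero.
\end{enumerate}

\begin{lemma}\label{LemmaDuality}
For $n\geq2$, the pairing with Lie polynomials embeds $\CL_n$ in the dual of $\fg_n$.
\end{lemma}

\begin{proof}
By Ree's theorem, it suffices to show that a cluster adjacent integrable tensor $v$ annihilates the degree $n$ part of the ideal of relations. The monomials in (iii) span an ideal, and $v$ annihilates them by adjacency. In degree $n\geq2$, the Lie ideal generated by (i) and (ii) lies in the associative ideal generated by the commutators $[z_i,t_{kl}]$ and the commutators in (ii). View these commutators as functionals on $\Lambda^2A$. The former vanish on $R$ because $R\subseteq\Lambda^2A_0$. The latter vanish on $R$ because $\theta_{abcd}$ involves only pairs of chords with a common endpoint. By \eqref{FormulaIntegrable}, the tensor $v$ annihilates the associative ideal that they generate.
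\end{proof}

\subsection{Sorting a commutator}\label{SectionSorting}
Let $N\geq2$. Put $y_a=t_{aN}$ for $0\leq a<N$, and let $\ff\subseteq\fg$ be the subalgebra generated by these elements. For distinct $a,c<N$, take the bracket of the relation $z_c=0$ with $y_a$. By (ii) only two terms survive, and we get
\begin{equation}\label{FormulaTriangle}
[t_{ac},y_a]=[y_a,y_c].
\end{equation}
Since $t_{ac}$ commutes with $y_b$ for $b\neq a,c$, it follows that $\ff$ is an ideal. The quotient $\fg/\ff$ is generated by the $t_{ij}$ with $i,j<N$, and there they satisfy the relations of $\fg(N-1)$. Hence
\begin{equation}\label{FormulaInduction}
\dim\fg_n(N)\leq\dim\fg_n(N-1)+\dim\ff_n.
\end{equation}

The key is to change generators. As $z_N=0$, the algebra $\ff$ is generated by the partial sums
\begin{equation}\label{FormulaPartialSums}
u_k=y_0+\dots+y_{k-1}=-(y_k+\dots+y_{N-1}),\qquad 1\leq k\leq N-1.
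\end{equation}
For $1\leq k\leq l\leq N-1$, let $I_{kl}$ be the ideal of $\fg$ generated by the $y_b$ with $k\leq b<l$. Thus $u_k,u_{k+1},\dots,u_l$ are all equal modulo $I_{kl}$.

\begin{lemma}\label{LemmaKey}
A Lie monomial in $u_1,\dots,u_{N-1}$ that contains both $u_k$ and $u_l$ commutes with $I_{kl}$.
\end{lemma}

\begin{proof}
Fix $b$ with $k\leq b<l$, and let $K$ be the ideal generated by the $t_{ac}$ with $a<b<c<N$. All these chords cross the chord $bN$. By (iii), $K$ commutes with the ideal generated by $y_b$, so it suffices to show that the monomial lies in $K$.

By \eqref{FormulaTriangle}, modulo $K$ every $y_a$ with $a<b$ commutes with every $y_c$ with $c>b$. Use the first expression in \eqref{FormulaPartialSums} for $u_1,\dots,u_b$ and the second for $u_{b+1},\dots,u_{N-1}$. We see that these two families commute with each other modulo $K$. The monomial contains a member of each family, so it vanishes modulo $K$.
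\end{proof}

\begin{proposition}\label{PropositionSorting}
For $n\geq2$, the space $\ff_n$ is spanned by the commutators
\[
[u_{k_1},u_{k_2},\dots,u_{k_j},\underbrace{u_{k_1},\dots,u_{k_1}}_{n-j}],\qquad 1\leq k_1<\dots<k_j\leq N-1,\quad 2\leq j\leq n.
\]
In particular, $\dim\ff_n\leq\binom{N-1}{2}+\dots+\binom{N-1}{n}$.
\end{proposition}

\begin{proof}
Take a Lie monomial in $u_1,\dots,u_{N-1}$, and let $k$ be the smallest index in it. Bring one copy of $u_k$ to the front by antisymmetry, and expand by the Jacobi identity
\[
[X,[Y,Z]]=[X,Y,Z]-[X,Z,Y].
\]
This reduces us to commutators $[u_k,u_{i_2},\dots,u_{i_n}]$ with all $i_s\geq k$. We may assume that $i_2>k$, since otherwise the commutator is zero.

Suppose that an index $i_s$ is at most the largest index $l$ preceding it. Then $u_{i_s}-u_k\in I_{kl}$, and by Lemma \ref{LemmaKey} this difference commutes with $[u_k,u_{i_2},\dots,u_{i_{s-1}}]$. So we can replace $u_{i_s}$ by $u_k$ without changing the commutator. After all such replacements, the indices different from $k$ are strictly increasing.

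It remains to move all copies of $u_k$ except the first to the end. Consider an initial segment $[X,u_k,u_l]$ with $l>k$, where $X$ has length at least two. All indices in $X$ lie between $k$ and $l$, so $X\equiv[u_k,\dots,u_k]=0$ modulo $I_{kl}$. Lemma \ref{LemmaKey}, applied to the monomial $[u_k,u_l]$, now gives
\[
[X,u_k,u_l]-[X,u_l,u_k]=[X,[u_k,u_l]]=0.
\]
Repeating this exchange brings the commutator to the required form.
\end{proof}

\subsection{Proof of Theorem \ref{TheoremMain}}
Let $n\geq2$. The algebra $\fg(1)$ has a single generator, so $\fg_n(1)=0$. Lemma \ref{LemmaDuality}, inequality \eqref{FormulaInduction} and Proposition \ref{PropositionSorting} give
\[
\dim\CL_n\leq\dim\fg_n(N)\leq\sum_{M=2}^{N}\sum_{j=2}^{n}\binom{M-1}{j}=\sum_{j=2}^{n}\binom{N}{j+1}=|\mathcal{B}_n|.
\]
By Proposition \ref{PropositionCluster}, the symbols of all the quadrangular polylogarithms in the theorem lie in $\CL_n$. By Proposition \ref{PropositionIndependence}, those attached to the sets $\widehat S$ with $S\in\mathcal{B}_n$ are linearly independent. They therefore form a basis of $\CL_n$. Since $N=m+1$, both assertions of the theorem follow. \qed

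\medskip
All the inequalities above are thus equalities, which also gives a description of the dual space by generators and relations.

\begin{corollary}
For $n\geq2$, the space $\CL_n(\mathfrak{M}_{0,m+2})$ is dual to $\fg_n(m+1)$.
\end{corollary}

\end{document}
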